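\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{booktabs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\algrule}[1]{\par\smallskip\noindent\textbf{#1}\quad}
\newcommand{\cvd}{\textsc{Cluster Vertex Deletion}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\vcalg}{\mathrm{VCalg}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Simpler parameterized algorithm for Cluster Vertex Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cvd\ asks whether a given graph can be turned into a disjoint union of
cliques by removing at most $k$ vertices.
Tsur solved this problem in $O^*(1.811^k)$ time, with an analysis that relies
on a computer enumeration of recursion trees.
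We obtain the same bound with a simpler algorithm, whose analysis is short and
is done entirely by hand.
\end{abstract}

\section{Introduction}

A \emph{cluster graph} is a disjoint union of cliques, and a
\emph{cluster deletion set} of a graph $G$ is a set of vertices whose removal
leaves a cluster graph.
Given $G$ and an integer $k\geq 0$, the \cvd\ problem asks whether $G$ has a
cluster deletion set with at most $k$ vertices.

Cluster graphs are exactly the graphs with no induced path on three vertices,
so branching on such paths takes $O^*(3^k)$ time~\cite{cai}.
The base of the exponent was lowered to $2.26$ by Gramm et al.~\cite{gramm},
to $2.076$ by Wahlstr\"om's algorithm for
\textsc{3-Hitting Set}~\cite{wahlstrom},
to $2$ by H\"uffner et al.~\cite{huffner},
to $1.911$ by Boral et al.~\cite{boral},
to $1.811$ by Tsur~\cite{tsur},
and to $1.7549$ by Tian et al.~\cite{tian}.
The last three results all use a computer to generate the cases of the
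analysis.
Tsur's proof then treats the four worst generated cases separately, and the
proof of Tian et al.\ also needs a dedicated algorithm for graphs of maximum
degree~4.
In a different direction, Kundu et al.~\cite{kundu} recently showed that a
subexponential algorithm for 3-SAT, such as those announced in 2026, gives a
$2^{o(k)}n^{O(1)}$-time algorithm for \cvd.

This paper gives a short and self-contained proof of Tsur's bound.
It uses neither a computer nor any of the results above.

\begin{theorem}\label{thm:main}
\cvd\ can be solved deterministically in $O^*(1.811^k)$ time and polynomial
space.
\end{theorem}

We work in the framework of Boral et al.~\cite{boral}: a vertex $v$ is either
deleted or kept, and in the second case one branches on vertex covers of an
auxiliary graph $H_v$.
From Tsur~\cite{tsur} we take the choice of $v$ as a vertex of maximum degree,
and the use of twins.
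The simplification has three sources.
First, the vertex covers are generated by a single branching rule, which uses
a version of the \emph{mirrors} of Fomin, Grandoni, and Kratsch~\cite{fgk}.
Second, one new rule of the main algorithm disposes of the troublesome sparse
configurations together.
Third, instead of listing recursion trees, we assign a weight to each tree and
prove a few upper bounds on this weight, each derived from the earlier ones.

\section{Preliminaries}

We write $N_G(v)$ for the neighborhood of $v$ in $G$, and let
$N_G[v]=N_G(v)\cup\{v\}$ and $\deg_G(v)=|N_G(v)|$.
Removing a vertex set $X$, or a single vertex $u$, gives the graph $G-X$, or
$G-u$.
The symmetric difference of sets $A$ and $B$ is $A\sd B$.
A \emph{vertex cover} of a graph $H$ is a set $X$ for which $H-X$ has no edges,
and $\vc(H)$ is the smallest size of such a set.
The $O^*$ notation hides factors polynomial in the input size.

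\section{The graph $H_v$}

For a vertex $v$ of $G$, let $H_v$ be the graph on $V(G)\setminus\{v\}$ in
which $y$ and $z$ are adjacent when $\{v,y,z\}$ induces a path in $G$.
Up to isolated vertices, this is the graph introduced in~\cite{boral}.
We write $H_v^G$ when $G$ has to be specified.
Clearly,
\[ H_v^{G-X}=H_v^G-X \qquad\text{whenever } v\notin X. \]
A vertex lies on no induced three-vertex path exactly when its connected
component is a clique.
Hence $X\subseteq V(G)\setminus\{v\}$ is a vertex cover of $H_v$ if and only if
the component of $v$ in $G-X$ is a clique, and then this component is
$N_G[v]\setminus X$.
In particular, every cluster deletion set that avoids $v$ is a vertex cover of
$H_v$.

Let $N_1=N_G(v)$.
This set is a vertex cover of $H_v$, so $\vc(H_v)\leq\deg_G(v)$.
For $u\in N_1$, the set $\{v,u,y\}$ induces a path exactly when $y$ is adjacent
to one of $u,v$ and not to the other.
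Thus,
\[ N_{H_v}(u)=N_G[u]\sd N_G[v]. \]
Let $a(u)$ and $b(u)$ be the numbers of neighbors that $u$ has in $H_v$ inside
$N_1$ and outside $N_1$, respectively.
Then $a(u)=|N_G[v]\setminus N_G[u]|$ and $b(u)=|N_G[u]\setminus N_G[v]|$, which
gives the identity (used also in~\cite{tsur})
\begin{equation}\label{eq:degree}
b(u)-a(u)=\deg_G(u)-\deg_G(v).
\end{equation}

The correctness of all our branching rules comes from the next lemma.
Its first part is a variant of an exchange argument from~\cite{boral}.

\begin{lemma}\label{lem:exchange}
Let $S$ be a cluster deletion set of $G$.
\begin{enumerate}
\item
If $X$ is a vertex cover of $H_v$, then $(S\setminus N_G[v])\cup X$ is a
cluster deletion set that avoids $v$.
\item
If $u$ and $v$ are adjacent in $G$ and at most one of them is in $S$, then
$(S\setminus\{u,v\})\cup(N_G[u]\sd N_G[v])$ is a cluster deletion set that
avoids $u$ and $v$.
\end{enumerate}
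\end{lemma}
\begin{proof}
In each part, call the new set $S'$.
In part~1, the clique $N_G[v]\setminus X$ is a component of $G-S'$, and the
rest of $G-S'$ is an induced subgraph of $G-S$.
In part~2, assume by symmetry that $v\notin S$.
Then $G-S'-u$ is an induced subgraph of $G-S$, so it is a cluster graph.
As $u$ and $v$ have the same closed neighborhood in $G-S'$, putting $u$ back
only enlarges the clique of $v$.
\end{proof}

\section{Algorithm for generating vertex covers}\label{sec:vc}

We now give a procedure $\vcalg(H,k)$ that returns a list of vertex covers of
$H$.
Here $H$ is an induced subgraph of some $H_v$.
The set $N_1$ is restricted to the vertices of $H$, and $a(u)$ and $b(u)$ are
counted in $H$.
Every edge of $H$ still has an endpoint in $N_1$.

A vertex $y$ of $H$ is a \emph{mirror} of $u$ if
$|N_H(u)\setminus N_H(y)|\leq 1$.
Let $M(u)$ be the set of mirrors of $u$.
Note that $u\in M(u)$.

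To \emph{recurse on} a set $Y$ means to output $Y\cup X$ for every $X$ returned
by $\vcalg(H-Y,k-|Y|)$.
The procedure uses the first of the following rules that applies, breaking ties
by a fixed order of the vertices.

\algrule{VC.1} If $k<0$, output nothing.

\algrule{VC.2} If $H$ is edgeless, output the empty set.

\algrule{VC.3} If some $u\in N_1$ has degree~1 in $H$, recurse on $N_H(u)$.

\algrule{VC.4} Take $u\in N_1$ for which $\deg_H(u)$ is largest.
Recurse on $M(u)$ and on $N_H(u)$.
\medskip

Rule~VC.3 is from~\cite{boral}, and Rule~VC.4 takes the place of the five other
nontrivial rules of the corresponding procedure in~\cite{tsur}.

Let $\Fa(H)$ be the list obtained when $k=\infty$.
For finite $k$, the procedure returns the members of $\Fa(H)$ of size at most
$k$.
In Rule~VC.4 we have $\deg_H(u)\geq 2$, so its branching vector is at least
$(1,2)$.
The procedure therefore takes $O^*(1.619^k)$ time, and it can produce its
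output one set at a time in polynomial space.

\begin{lemma}\label{lem:family}
If $G$ has a cluster deletion set $S$ with $v\notin S$, then it has a cluster
deletion set of size at most $|S|$ that contains a member of $\Fa(H_v)$.
\end{lemma}
\begin{proof}
We use induction on $|V(G)|$.
Let $H=H_v$.
If $H$ is edgeless then $\emptyset\in\Fa(H)$.
Otherwise, let $u$ be the vertex selected by Rule~VC.3 or VC.4, and let
$R=N_H(u)\setminus S$.
Recall that $S$ is a vertex cover of $H$.
\begin{itemize}
\item
If $R=\emptyset$, then $N_H(u)\subseteq S$.
\item
If $|R|=1$, then $u\in S$.
By Lemma~\ref{lem:exchange}(2), we can replace $S$ by a cluster deletion set of
the same size that contains $N_H(u)$ and avoids $v$.
\item
If $|R|\geq 2$, then the rule is VC.4.
Every mirror of $u$ has a neighbor in $R$, so $M(u)\subseteq S$.
\end{itemize}
We may thus assume that $S$ contains a set $Y$ on which the rule recurses.
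Since $H-Y=H_v^{G-Y}$, the lemma follows by applying the induction hypothesis
to $G-Y$ and $S\setminus Y$, and adding $Y$ to the resulting set.
\end{proof}

\section{The main algorithm}\label{sec:main}

On input $(G,k)$, the main algorithm starts with two reduction rules.

\algrule{R1} Remove every connected component that is a clique.

\algrule{R2} If no vertices remain, answer `yes'.
\medskip

Now $\vc(H_y)\geq 1$ for every vertex $y$.
Let $v$ be a vertex of maximum degree in $G$, and let $d=\deg_G(v)$.
To \emph{branch on} a list of sets means to solve $(G-Z,k-|Z|)$ recursively for
each listed set $Z$ with $|Z|\leq k$, and to answer `yes' exactly when one of
these calls does.
The algorithm uses the first of the following rules that applies.
Their conditions can be tested in polynomial time, and the required members of
the lists $\Fa(\cdot)$ are generated by $\vcalg$.

\algrule{B1} If some vertex $y$ has $\vc(H_y)=1$, branch on the members of
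$\Fa(H_y)$.

\algrule{B2} If some $u\in N_G(v)$ has $\deg_G(u)\geq d-1$ and $\vc(H_u)=2$,
branch on the members of $\Fa(H_u)$ and on the sets $\{u\}\cup X$ for
$X\in\Fa(H_v-u)$.

\algrule{B3} Let $T=\{v\}\cup\{u\in N_G(v)\colon \deg_{H_v}(u)\leq 1\}$.
Branch on $T$ and on the members of $\Fa(H_v)$.
\medskip

These rules differ from the ones in~\cite{tsur} in three ways.
\begin{enumerate}
\item
Rule~B1 looks at all vertices, and not only at one chosen vertex.
\item
Rule~B2 first decides on a neighbor $u$ of $v$, and keeps $v$ if $u$ is
deleted.
\item
The set $T$ contains, in addition to $v$ and its twins, the neighbors whose
closed neighborhoods differ from that of $v$ in one vertex.
\end{enumerate}

\begin{lemma}\label{lem:correct}
In each of Rules~B1--B3, some minimum cluster deletion set of $G$ contains one
of the listed sets.
Consequently, the algorithm is correct.
\end{lemma}
\begin{proof}
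Let $S$ be a minimum cluster deletion set.

In Rule~B1, if $y\in S$ then $|S\cap N_G[y]|\geq\vc(H_y)$.
So by Lemma~\ref{lem:exchange}(1) we may assume that $y\notin S$, and
Lemma~\ref{lem:family} applies.

In Rule~B2, if $u,v\in S$ then $|S\cap N_G[u]|\geq\vc(H_u)$.
So by Lemma~\ref{lem:exchange}(1) we may assume that $u\notin S$ or
$v\notin S$.
If $u\notin S$, apply Lemma~\ref{lem:family} to $G$, $S$, and $u$.
Otherwise, apply it to $G-u$, $S\setminus\{u\}$, and $v$.

In Rule~B3, we are done if $T\subseteq S$, and Lemma~\ref{lem:family} applies
if $v\notin S$.
Otherwise, $v\in S$ and there is $u\in T\setminus S$.
As $|N_G[u]\sd N_G[v]|\leq 1$, Lemma~\ref{lem:exchange}(2) gives a minimum
cluster deletion set that avoids $v$, and again Lemma~\ref{lem:family} applies.
\end{proof}

\section{Analysis}

Let $x=1/1.811$, so that $1/2<x<0.5522$.
We will use the inequalities
\begin{equation}\label{eq:chain}
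x\;\leq\;2x^2\;\leq\;x^2+2x^3\;\leq\;x+x^2\;\leq\;1.
\end{equation}
The \emph{weight} of a list of sets is the sum of $x^{|Z|}$ over its members
$Z$.
Our goal is to show that each of Rules~B1--B3 branches on a list of weight at
most~1.

\subsection{Analysis of the algorithm of Section~\ref{sec:vc}}

Let $w(H)$ be the weight of $\Fa(H)$.
If $H$ is edgeless then $w(H)=1$.
Otherwise,
\[ w(H)=\sum_Y x^{|Y|}\,w(H-Y), \]
where $Y$ ranges over the one or two sets on which the procedure recurses.
Since $x+x^2\leq 1$, induction gives $w(H)\leq 1$ for every $H$.

\begin{observation}\label{obs:mirror}
Suppose that Rule~VC.4 selects $u$, that $M(u)=\{u\}$, and that $a(u)\geq 1$.
Then $\deg_H(u)\geq 3$ and $H-u$ has an edge.
\end{observation}
\begin{proof}
Let $p\in N_1$ be a neighbor of $u$ in $H$.
As Rule~VC.3 does not apply, $p$ has a neighbor $y\neq u$, so $H-u$ has an
edge.
If $u$ had degree~2, then $y$ would be a mirror of $u$.
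\end{proof}

\begin{lemma}\label{lem:weight}
Suppose that $H$ has at least one edge.
\begin{enumerate}
\item
$w(H)\leq x+x^2$.
\item
If $b(y)\leq a(y)+1$ for all $y\in N_1$, then $w(H)\leq x^2+2x^3$.
\item
If $b(y)\leq 1$ for all $y\in N_1$, then $w(H)\leq 2x^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
If Rule~VC.3 is used, then $w(H)\leq x$.
If Rule~VC.4 selects a vertex $u$ with $|M(u)|\geq 2$, then $w(H)\leq 2x^2$.
In both cases all three bounds hold by~\eqref{eq:chain}.

It remains to consider Rule~VC.4 with $M(u)=\{u\}$.
Part~1 is immediate.
In parts~2 and~3 we have $a(u)\geq 1$, because $a(u)+b(u)\geq 2$ and
$b(u)\leq a(u)+1$.
By Observation~\ref{obs:mirror}, $H-u$ has an edge and
\[ w(H)\leq x\,w(H-u)+x^3. \]
For part~2, we apply part~1 to $H-u$ and get
$w(H)\leq x(x+x^2)+x^3=x^2+2x^3$.
For part~3, we apply part~2 to $H-u$ and get
$w(H)\leq x(x^2+2x^3)+x^3=2x^2(x+x^2)\leq 2x^2$.
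\end{proof}

\subsection{Analysis of the main algorithm}

For Rule~B1, Lemma~\ref{lem:weight}(1) bounds the weight by $x+x^2$.
From now on suppose that this rule does not apply, so $\vc(H_y)\geq 2$ for
every vertex $y$.

\begin{lemma}\label{lem:near-max}
Let $u\in N_G(v)$.
Then $w(H_v)$ and $w(H_v-u)$ are at most $x^2+2x^3$.
If $\deg_G(u)\geq d-1$, the same bound holds for $w(H_u)$.
\end{lemma}
\begin{proof}
Each of the graphs $H_v$, $H_v-u=H_v^{G-u}$, and $H_u$ has an edge.
Each is also the auxiliary graph of a vertex of degree at least $d-1$ in a
graph of maximum degree at most $d$.
By~\eqref{eq:degree}, Lemma~\ref{lem:weight}(2) applies.
\end{proof}

Lemma~\ref{lem:near-max} bounds the weight of Rule~B2 by $(1+x)(x^2+2x^3)$.
It also bounds the weight of Rule~B3 by $x^2+(x^2+2x^3)$ when $|T|\geq 2$.
The next two lemmas deal with Rule~B3 when $T=\{v\}$.

\begin{lemma}\label{lem:vc3}
If Rules~B1 and~B2 do not apply, then $\vc(H_v)\geq 3$.
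\end{lemma}
\begin{proof}
Suppose that $H_v$ has a vertex cover $X$ of size~2.
The clique $C=N_G[v]\setminus X$ is a component of $G-X$, and $d\leq|C|+1$.
We find a vertex $u\in N_G(v)$ with $\deg_G(u)\geq d-1$ and $\vc(H_u)\leq 2$,
so that Rule~B2 applies.

If $C=\{v\}$, then $d\leq 2$ and any neighbor of $v$ will do.
Otherwise, $C\setminus\{v\}$ is a nonempty clique.
It is not a component of $G-v$, since then $\vc(H_y)\leq 1$ would hold for each
of its vertices $y$.
Hence some $u\in C\setminus\{v\}$ has a neighbor in $X$.
Then $\deg_G(u)\geq|C|\geq d-1$, and $X$ is a vertex cover of $H_u$.
\end{proof}

\begin{lemma}\label{lem:last}
If Rule~B3 is applied with $T=\{v\}$, then $w(H_v)\leq x^3+3x^4$.
\end{lemma}
\begin{proof}
Let $H=H_v$.
Since $T=\{v\}$, every vertex of $N_1$ has degree at least~2 in $H$, and
$\vcalg$ begins with Rule~VC.4.
Let $u$ be the selected vertex.
By~\eqref{eq:degree}, $b(y)\leq a(y)$ for all $y\in N_1$.

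\paragraph{Case 1: $\deg_H(u)\geq 4$.}
The branch $N_H(u)$ contributes at most $x^4$ to $w(H)$.
If $M(u)=\{u\}$, the other branch contributes at most $x(x^2+2x^3)$ by
Lemma~\ref{lem:near-max}.
If $|M(u)|\geq 2$, it contributes at most $x^2$, which is no larger
by~\eqref{eq:chain}.
Hence $w(H)\leq x^3+3x^4$.
\medskip

In the two remaining cases, every $y\in N_1$ satisfies $a(y)+b(y)\leq 3$, and
therefore $b(y)\leq 1$.
This property is preserved when vertices are deleted.
So by Lemma~\ref{lem:weight}(3),
\begin{equation}\label{eq:small}
w(H-Y)\leq 2x^2 \qquad\text{whenever $H-Y$ has an edge.}
\end{equation}

\paragraph{Case 2: $\deg_H(u)\leq 3$ and $|M(u)|\geq 2$.}
Both branches delete at least two vertices.
A branch that deletes exactly two leaves an edge by Lemma~\ref{lem:vc3}, so it
contributes at most $2x^4$ by~\eqref{eq:small}.
A branch that deletes more contributes at most $x^3\leq 2x^4$.
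Hence $w(H)\leq 4x^4\leq x^3+3x^4$.

\paragraph{Case 3: $\deg_H(u)\leq 3$ and $M(u)=\{u\}$.}
We have $a(u)\geq 1$, so by Observation~\ref{obs:mirror}, $\deg_H(u)=3$ and
$H-u$ has an edge.
We show that $H-N_H(u)$ has an edge as well.

Suppose first that $u$ and $v$ have no common neighbor in $G$.
Then $d=1+a(u)$ and
\[ 2\leq\vc(H_u)\leq\deg_G(u)=1+b(u)\leq 2. \]
It follows that $\vc(H_u)=\deg_G(u)=2$, $b(u)=1$, $a(u)=2$, and $d=3$.
But then Rule~B2 applies to $u$, a contradiction.

So $u$ and $v$ have a common neighbor $y$ in $G$, that is, a vertex
$y\in N_1\setminus N_H[u]$.
As $y$ is not a mirror of $u$, it is adjacent in $H$ to at most one of the
three vertices of $N_H(u)$.
Since $\deg_H(y)\geq 2$, the graph $H-N_H(u)$ has an edge at $y$.

Now~\eqref{eq:small} applies to both branches, and
$w(H)\leq(x+x^3)\cdot 2x^2=2x^3+2x^5$.
This is at most $x^3+3x^4$, because $1+2x^2\leq 3x$ for $1/2\leq x\leq 1$.
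\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm is correct by Lemma~\ref{lem:correct}.
The weights of its branching rules are bounded as follows, where the last
column uses $x<0.5522$.
\begin{center}
\begin{tabular}{lll}
\toprule
Rule & Bound on the weight & Value \\
\midrule
B1 & $x+x^2$ & $<0.858$ \\
B2 & $(1+x)(x^2+2x^3)$ & $<0.997$ \\
B3 with $|T|\geq 2$ & $2x^2+2x^3$ & $<0.947$ \\
B3 with $T=\{v\}$ & $x+x^3+3x^4$ & $<0.9996$ \\
\bottomrule
\end{tabular}
\end{center}
Thus, every rule branches on a list of weight less than~1, and in particular
all the listed sets are nonempty.

Let $n$ be the number of vertices of the input graph.
There is a polynomial $p$ such that a call with parameter $k$ spends at most
$p(n)\,x^{-k}$ time outside its recursive calls, including the time used by
$\vcalg$.
By induction on $k$, its total time is at most $(k+1)\,p(n)\,x^{-k}$, since the
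recursive calls together take at most
\[
\sum_{Z\colon|Z|\leq k} k\,p(n)\,x^{|Z|-k}\;\leq\;k\,p(n)\,x^{-k}.
\]
The running time is therefore $O^*(1.811^k)$.
The recursion has depth at most $n$ and the sets $Z$ are generated one at a
time, so the space is polynomial.
\end{proof}

\end{document}
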